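\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\S{\Sigma}
\def\C{\mathcal{C}}
\def\ds{\mathcal{D}}
\def\PML{\mathcal{PML}}
\def\P{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\gp}[2]{(#1 \mid #2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short waves and random Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maher's theorem that the distance of a random
Heegaard splitting grows linearly. The only property of handlebodies
that we use is surgery along an outermost arc. Together with a
compactness argument and L\'evy's zero-one law, it shows that the limit
set of a disc set has harmonic measure zero. One application of the
four point inequality then shows that the splitting distance agrees
with the displacement of the random walk in the complex of curves, up
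to an error which is bounded in probability.

Subject code: 37E30, 20F65, 57M50.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a closed orientable surface $\S$ of genus at least two, with
mapping class group $G$ and complex of curves $\C$. A probability
distribution $\mu$ on $G$ gives a random walk $w_n = a_1 \cdots a_n$,
where the $a_i$ are independent with law $\mu$. A \emph{meridian} of a
handlebody bounded by $\S$ is an essential simple closed curve in $\S$
bounding a disc in the handlebody, and the set $\ds \subset \C$ of all
meridians is its \emph{disc set}. Gluing two copies of the handlebody
by $g \in G$ gives a Heegaard splitting $M(g)$, whose \emph{distance}
is $d(M(g)) = d(\ds, g\ds)$, measured in $\C$. A subgroup of $G$ is
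\emph{complete} if the fixed points of its pseudo-Anosov elements are
dense in the sphere $\PML$ of projective measured laminations, or
equivalently foliations. Our purpose is to give a simple proof of the
following theorem.

\begin{theorem}[Maher \cite{maher}] \label{theorem:main}
Suppose that $\mu$ has finite support, and that the semi-group
generated by its support contains a complete subgroup of $G$. Then
there are constants $\ell_2 \ge \ell_1 > 0$ for which
\[ \P\big( \ell_1 \le \tfrac1n d(M(w_n)) \le \ell_2 \big) \to 1
\quad \text{as } n \to \infty. \]
\end{theorem}

Splittings of distance at least three give hyperbolic manifolds, by
Hempel \cite{hempel} and geometrization, so the random $3$-manifolds of
Dunfield and Thurston \cite{dt} are hyperbolic with probability tending
to one.

Maher's proof shows that the limit set of $\ds$ has harmonic measure
zero, by using a train track splitting theorem of Kerckhoff
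\cite{kerckhoff} to build many disjoint translates of it. It then
projects $\ds$ to the axis of $w_n$. This needs the quasiconvexity of
$\ds$, the genericity of pseudo-Anosov elements, decay estimates for
halfspaces, and the asymptotic independence of the two ends of the
axis. Lubotzky, Maher and Wu \cite{lmw} obtained an exponential rate of
convergence when the semi-group is a group, using quasiconvexity, train
tracks and comparison with a Markov chain. Maher and Schleimer
\cite{ms} extended their result by coning off all disc sets in $\C$.
Their proof that the resulting space is unbounded uses splitting
sequences and subsurface projections, and takes as an input the fact
that the limit set of a disc set has measure zero.

The proof here uses none of these tools, and does not aim for a rate.
Besides textbook material, it relies on the hyperbolicity of $\C$, the
description of its boundary, and the convergence and positive drift of
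the random walk. These are stated as Theorems \ref{theorem:complex} and
\ref{theorem:walk}. They are also prerequisites of \cite{maher}, and
they do not involve handlebodies.

\subsection{Outline}

If the limit set of $\ds$ had positive harmonic measure, L\'evy's
zero-one law would give translates of it with measure tending to one.
By completeness, the meridians of the corresponding handlebodies $V_n$
would approximate a dense set of laminations. We rule this out in
Section \ref{section:dense}. A meridian close to a filling lamination
returns in bounded time to any multicurve which crosses that lamination
in a definite way, so surgery along it adds only a bounded amount of
length. Applied to the shortest meridian of $V_n$, this shows that
infinitely many $V_n$ have a meridian in common. Applied to a maximal
family of disjoint common meridians, it produces one more, which is a
contradiction. The zero-one law is applied in Section
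\ref{section:measure}.

It follows that the walk almost surely converges to a point outside the
limit set, so its Gromov products with meridians stay bounded. The same
holds for the reflected walk. In Section \ref{section:distance} we
bound $d(\ds, w_n \ds)$ in terms of these two Gromov products. As they
enter the estimate separately, their joint distribution plays no role.

Several of these ideas have earlier sources. Producing a short meridian
from long meridians near transverse laminations is due to Casson and
Long \cite{cl}, and was developed by Long \cite{long} and Ackermann
\cite{ackermann}. Passing to subsequences of handlebodies with more and
more common meridians appears in Maher and Schleimer \cite{ms}, and in
Biringer and Lecuire \cite[Section 8]{bl}. Excluding meridians by
excluding returning arcs goes back to Masur \cite{masur}, Kobayashi
\cite{kobayashi} and Kerckhoff \cite{kerckhoff}, and Theorem
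\ref{theorem:dense} is a qualitative substitute for Kerckhoff's
splitting theorem. The use of L\'evy's law to find points of density is
standard, and estimates like Lemma \ref{lemma:four} appear for
quasiconvex sets in \cite{lmw}. Our contribution is to combine these
into a direct proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Laminations}

For background see \cite{cb, flp}. Fix a hyperbolic metric on $\S$, and
write $|\cdot|$ for length. We identify an essential simple closed
curve with its geodesic representative, so only finitely many curves
have length below any given bound. Multicurves and laminations are
non-empty and geodesic. Laminations form a compact space in the
Hausdorff topology. Two laminations or geodesics \emph{cross} if they
have a point of transverse intersection.

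We say that laminations $\lambda_n$ \emph{approach} $\lambda$ if every
Hausdorff accumulation point of the sequence contains $\lambda$. In
that case each compact arc in a leaf of $\lambda$ is a $C^1$-limit of
arcs in leaves of $\lambda_n$. If a sequence converges in $\PML$, then
the supports approach the support of the limit.

An \emph{ending lamination} is one in which every half-leaf is dense
and every complementary region is an ideal polygon. A complete geodesic
which does not cross an ending lamination $\lambda$ is a leaf of
$\lambda$ or a diagonal of a polygon. In either case it is asymptotic
to a half-leaf, so its closure contains $\lambda$.

A lamination is \emph{seamed} with respect to a pants decomposition $P$
if, in each pair of pants of $P$, every two boundary components are
joined by an arc of the lamination.

\begin{lemma} \label{lemma:open}
Fix a lamination $\kappa$ and a pants decomposition $P$. Each of the
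properties ``crosses $\kappa$'' and ``is seamed with respect to $P$''
passes from $\lambda$ to all but finitely many terms of any sequence
approaching $\lambda$. Each defines a non-empty open subset of $\PML$.
\end{lemma}

\begin{proof}
Each property is witnessed by finitely many compact arcs and their
transverse intersections with $\kappa$ or $P$, and these survive
$C^1$-small perturbations. This gives the first assertion, and
openness. Of two curves which fill $\S$, at least one crosses $\kappa$.
To obtain a seamed multicurve, draw three disjoint arcs in each pair of
pants, one for each pair of boundary components, and match up their
endpoints across $P$. The result forms no bigons with $P$, so it
remains seamed when pulled tight.
\end{proof}

\subsection{The complex of curves}

Two distinct curves are adjacent in $\C$ if they are disjoint, and $d$
denotes the path metric on this graph. Fix a curve $x$ as basepoint.
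The Gromov product is
\[ \gp{y}{z} = \tfrac12 \big( d(x,y) + d(x,z) - d(y,z) \big)
\le \min\{ d(x,y), d(x,z) \}. \]
We write $\partial \C$ for the Gromov boundary, and give
$\C \cup \partial \C$ its usual metrizable topology. The \emph{limit
set} $\partial A$ of $A \subset \C$ consists of the points of
$\partial \C$ in the closure of $A$. The first part of the next theorem
is due to Masur and Minsky \cite{mm}. The second is Klarreich's theorem
\cite{klarreich}, in the form given by Hamenst\"adt \cite{hamenstadt}.

\begin{theorem} \label{theorem:complex}
\begin{enumerate}
\item Pseudo-Anosov elements act on $\C$ as hyperbolic isometries, and
there is a $\delta \ge 0$ such that all curves $p,q,r,s$ satisfy
\[ d(p,q) + d(r,s) \le
\max\{ d(p,r) + d(q,s),\ d(p,s) + d(q,r) \} + 2\delta. \]
\item The boundary $\partial \C$ is equivariantly identified with the
set of ending laminations, in such a way that curves $c_n$ converge to
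$\lambda \in \partial \C$ if and only if they approach $\lambda$.
\end{enumerate}
\end{theorem}

In particular, the attracting and repelling points
$\lambda^\pm(f) \in \partial \C$ of a pseudo-Anosov element $f$ are the
supports of its fixed points in $\PML$, and
$f^k \xi \to \lambda^+(f)$ for every $\xi \in \partial\C$ other than
$\lambda^-(f)$.

\subsection{Random walks}

Convergence in the following theorem comes from Kaimanovich and Masur
\cite{km} together with \cite{klarreich}, and positive drift from Maher
\cite{linear}. See Maher and Tiozzo \cite[Theorems 1.1 and 1.2]{mt} for
proofs which use only hyperbolicity.

\begin{theorem} \label{theorem:walk}
Let $\mu$ be finitely supported, and suppose that the semi-group
generated by its support contains two pseudo-Anosov elements with
disjoint pairs of fixed points. Then $w_n x$ almost surely converges to
a point $\xi \in \partial \C$, and the law $\nu$ of $\xi$ has no atoms.
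Furthermore, there is a constant $\ell > 0$ such that
$\tfrac1n d(x, w_n x) \to \ell$ almost surely.
\end{theorem}

We call $\nu$ the \emph{harmonic measure}. The limit
$w_n^{-1}\xi = \lim_m a_{n+1} \cdots a_m x$ has law $\nu$ and is
independent of $a_1, \ldots, a_n$. So for any Borel set
$E \subset \partial \C$,
\begin{equation} \label{eq:markov}
\P( \xi \in E \mid a_1, \ldots, a_n ) = \nu( w_n^{-1} E ).
\end{equation}

Two pseudo-Anosov elements share both of their fixed points or neither
\cite{ivanov}, so Theorem \ref{theorem:walk} applies whenever $\mu$
satisfies the hypotheses of Theorem \ref{theorem:main}. As a subgroup
is closed under inversion, these hypotheses then also hold for the
\emph{reflected} walk $\widetilde w_n = a_1^{-1} \cdots a_n^{-1}$.

\subsection{Waves}

We include the classical outermost arc argument.

\begin{lemma} \label{lemma:wave}
Let $K$ be a multicurve consisting of meridians of a handlebody $V$,
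and let $c$ be a meridian of $V$ which crosses $K$. Then there is an
arc $\beta \subset c$, with interior disjoint from $K$, which leaves a
component $m$ of $K$ and returns to it from the same side, such that
the union of $\beta$ with either arc of $m \setminus \partial\beta$ is
a meridian of $V$.
\end{lemma}

\begin{proof}
Span $K$ by disjoint discs, and $c$ by a disc $E$ transverse to them.
After innermost circle exchanges, $E$ meets these discs only in arcs.
An arc which is outermost in $E$ cuts off a subdisc $E'$, whose
boundary consists of an arc $\beta \subset c$ and an arc in the disc
$\Delta$ spanning some $m \subset K$. Near the latter arc $E'$ lies on
one side of $\Delta$. The union of $E'$ with either half of $\Delta$ is
an embedded disc, and its boundary is essential because geodesics do
not form bigons.
\end{proof}

We call $\beta$ a \emph{wave} of $c$ with respect to $K$, and we say
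the two new meridians are obtained by \emph{surgery} on $\beta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Meridians do not become dense} \label{section:dense}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $V_n$ be any sequence of handlebodies with boundary $\S$. Call an
ending lamination \emph{accessible} if it is approached by a sequence
of curves $c_n$, where $c_n$ is a meridian of $V_n$. An accessible
lamination remains accessible if we pass to a subsequence of the $V_n$.

\begin{theorem} \label{theorem:dense}
The points of $\PML$ with accessible support are not dense.
\end{theorem}

We first bound the lengths of the waves that will occur.

\begin{lemma} \label{lemma:short}
Suppose that curves $c_n$ approach an ending lamination $\lambda$, and
that multicurves $K_n$ converge in the Hausdorff topology to a
lamination $\kappa$ which crosses $\lambda$. Then there is a constant
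$B$ such that, for all large $n$, the curve $c_n$ crosses $K_n$ and
each arc of $c_n \setminus K_n$ has length at most $B$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are geodesic paths in $c_n$ which
do not cross $K_n$ and whose lengths tend to infinity. (We allow a path
to run around $c_n$ many times.) Based at their midpoints, these paths
subconverge to a complete geodesic $\gamma$ which does not cross
$\kappa$. Now $\gamma$ is a leaf of a Hausdorff accumulation point of
the $c_n$, and this lamination contains $\lambda$. So $\gamma$ does not
cross $\lambda$, and therefore its closure contains $\lambda$. As
$\lambda$ crosses $\kappa$, so does $\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:dense}]
Suppose that these points are dense. We start by finding a curve which
is a meridian of infinitely many $V_n$. Let $m_n$ be a shortest
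meridian of $V_n$, and pass to a subsequence so that $m_n$ converges to
a lamination $\kappa$. By Lemma \ref{lemma:open}, some accessible
lamination crosses $\kappa$. Apply Lemmas \ref{lemma:wave} and
\ref{lemma:short} to meridians approaching it. For all large $n$ we
obtain a wave with respect to $m_n$ of length at most a constant $B$.
Surgery using the shorter of the two arcs of $m_n$ gives a meridian of
$V_n$, so
\[ |m_n| \le B + \tfrac12 |m_n|. \]
Thus $|m_n| \le 2B$, and some curve occurs infinitely often among the
$m_n$.

We may therefore choose a multicurve $K$ which consists of meridians of
$V_n$ for infinitely many $n$, and which has as many components as
possible subject to this. Discard all other $n$, and extend $K$ to a
pants decomposition $P$. By Lemma \ref{lemma:open}, some accessible
lamination $\lambda$ is seamed with respect to $P$, and in particular
crosses $K$. Let $c_n$ be meridians of $V_n$ approaching $\lambda$. For
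all large $n$ the curve $c_n$ is seamed, and by Lemmas \ref{lemma:wave}
and \ref{lemma:short}, with $K_n = K$, it has a wave $\beta_n$ with
respect to $K$ of length at most a constant $B'$.

Fix such an $n$. Cut $\S$ along $K$, let $Y$ be the piece containing
$\beta_n$, and let $m$ be the boundary component of $Y$ containing both
ends of $\beta_n$. Then $Y$ is not a pair of pants. For if it were, it
would be one of the pairs of pants of $P$, and the essential arc
$\beta_n$ would separate its other two boundary components. These are
joined by an arc of $c_n$, which is impossible as $c_n$ is simple.

A regular neighbourhood of $m \cup \beta_n$ in $Y$ is a pair of pants,
bounded by $m$ and the two meridians obtained by surgery. If both of
these were parallel into $\partial Y$, then $Y$ would be a pair of
pants. So one of them is a meridian $b_n$ of $V_n$ which is disjoint
from $K$ and is not a component of $K$, and $|b_n| \le B' + |K|$. Some
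curve $b$ occurs infinitely often among the $b_n$, and $K \cup b$
contradicts the maximality of $K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit sets of disc sets are null} \label{section:measure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem} \label{theorem:null}
Let $\mu$ be as in Theorem \ref{theorem:main}, and let $\ds$ be the
disc set of any handlebody bounded by $\S$. Then
$\nu(\partial \ds) = 0$.
\end{theorem}

\begin{proof}
By \eqref{eq:markov} and L\'evy's zero-one law,
$\nu(w_n^{-1} \partial \ds)$ converges almost surely to the indicator
of the event $\{\xi \in \partial \ds\}$. If this event has positive
probability, we may fix a sample path along which the disc sets
$\ds_n = w_n^{-1} \ds$ satisfy $\nu(\partial \ds_n) \to 1$.

Let $f$ be a pseudo-Anosov element of the complete subgroup, and let
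$U$ be an open neighbourhood of $\lambda^+(f)$ in
$\C \cup \partial \C$. The sets $f^{-k}U$, for $k \ge 1$, cover all of
$\partial \C$ except possibly $\lambda^-(f)$. As $\nu$ has no atoms,
$\nu(f^{-k}U) > 0$ for some $k$. Choose $j$ with $\P(w_j = f^k) > 0$.
By \eqref{eq:markov},
\[ \nu(U) \ge \P(w_j = f^k)\, \nu(f^{-k}U) > 0. \]
Hence for all large $n$ the open set $U$ meets $\partial \ds_n$, and so
meets $\ds_n$. Letting $U$ run through a countable neighbourhood base,
we obtain curves $c_n \in \ds_n$ converging to $\lambda^+(f)$. Thus
$\lambda^+(f)$ is accessible for the handlebodies with disc sets
$\ds_n$, and so is $\lambda^-(f) = \lambda^+(f^{-1})$. By completeness,
this contradicts Theorem \ref{theorem:dense}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Splitting distance and displacement} \label{section:distance}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

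It is no extra work to start from two different handlebodies.

\begin{theorem} \label{theorem:tight}
Let $\mu$ be as in Theorem \ref{theorem:main}, and let $\ds$ and $\ds'$
be disc sets of handlebodies bounded by $\S$. For every $\epsilon > 0$
there is a constant $R$ such that, for all $n$,
\[ \P\big( \, | d(\ds, w_n \ds') - d(x, w_n x) | \le R \, \big)
\ge 1 - \epsilon. \]
\end{theorem}

Together with Theorem \ref{theorem:walk}, this shows that
$\tfrac1n d(\ds, w_n \ds')$ converges in probability to the drift
$\ell > 0$. Taking $\ds' = \ds$ proves Theorem \ref{theorem:main}, for
any choice of constants $0 < \ell_1 < \ell < \ell_2$.

For a non-empty set of curves $A$, put
$\gp{A}{p} = \sup_{y \in A} \gp{y}{p}$. The following estimate requires
no convexity.

\begin{lemma} \label{lemma:four}
For any non-empty sets of curves $A$ and $A'$, and any $g \in G$,
\[ - \gp{A}{gx} - \gp{A'}{g^{-1}x} - 2\delta
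\ \le\ d(A, gA') - d(x,gx) \ \le\ d(x,A) + d(x,A'). \]
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. For the lower bound, take
$y \in A$ and $z \in A'$, and set $L = d(x,gx)$, $r = \gp{y}{gx}$ and
$s = \gp{z}{g^{-1}x}$. We must show that
$d(y,gz) \ge L - r - s - 2\delta$, so we may assume that
$L - r - s > \delta$. By the definition of the Gromov product,
\[ d(y,gx) + d(x,gz) = d(x,y) + d(x,z) + 2(L - r - s). \]
This exceeds $d(y,x) + d(gx,gz) + 2\delta$, so by Theorem
\ref{theorem:complex} it is at most $d(y,gz) + L + 2\delta$. As
$d(x,y) \ge r$ and $d(x,z) \ge s$, the required inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:tight}]
Let $Z = \sup_n \gp{\ds}{w_n x}$. If $Z$ is infinite, there are
meridians $y_k \in \ds$ and times $n_k$ with
$\gp{y_k}{w_{n_k} x} \to \infty$. This forces $n_k \to \infty$, so
$y_k$ converges to the limit $\xi$ of the walk, and
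$\xi \in \partial \ds$. By Theorem \ref{theorem:null}, $Z$ is therefore
almost surely finite. Applying the same argument to the reflected walk,
so is $Z' = \sup_n \gp{\ds'}{\widetilde w_n x}$. Choose $T$ with
$\P(Z > T) + \P(Z' > T) \le \epsilon$.

For each fixed $n$, the element $w_n^{-1} = a_n^{-1} \cdots a_1^{-1}$
has the same law as $\widetilde w_n$. So with probability at least
$1 - \epsilon$, both $\gp{\ds}{w_n x}$ and $\gp{\ds'}{w_n^{-1} x}$ are
at most $T$. By Lemma \ref{lemma:four}, we may take
$R = 2T + 2\delta + d(x,\ds) + d(x,\ds')$.
\end{proof}

Finally, if $\ds$ and $\ds'$ come from a splitting of $S^3$, and $\mu$
as above is supported in the Torelli group, then the splitting with
disc sets $\ds$ and $w_n \ds'$ is a homology sphere. So Theorem
\ref{theorem:tight} also recovers the application in \cite{maher} to
random homology spheres.

\begin{thebibliography}{99}

\bibitem{ackermann} R. Ackermann, \emph{An alternative approach to
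extending pseudo-Anosovs over compression bodies}, Algebr. Geom. Topol.
\textbf{15} (2015), 2383--2391.

\bibitem{bl} I. Biringer and C. Lecuire, \emph{Homoclinic leaves,
Hausdorff limits and homeomorphisms}, arXiv:2310.18412.

\bibitem{cb} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces
after Nielsen and Thurston}, London Math. Soc. Student Texts 9,
Cambridge University Press, 1988.

\bibitem{cl} A. Casson and D. Long, \emph{Algorithmic compression of
surface automorphisms}, Invent. Math. \textbf{81} (1985), 295--303.

\bibitem{dt} N. Dunfield and W. Thurston, \emph{Finite covers of random
3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem{flp} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux
de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem{hamenstadt} U. Hamenst\"adt, \emph{Train tracks and the Gromov
boundary of the complex of curves}, in Spaces of Kleinian groups,
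London Math. Soc. Lecture Note Ser. 329 (2006), 187--207.

\bibitem{hempel} J. Hempel, \emph{3-manifolds as viewed from the curve
complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{ivanov} N. Ivanov, \emph{Subgroups of Teichm\"uller modular
groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{km} V. Kaimanovich and H. Masur, \emph{The Poisson boundary of
the mapping class group}, Invent. Math. \textbf{125} (1996), 221--264.

\bibitem{kerckhoff} S. Kerckhoff, \emph{The measure of the limit set of
the handlebody group}, Topology \textbf{29} (1990), 27--40.

\bibitem{klarreich} E. Klarreich, \emph{The boundary at infinity of the
curve complex and the relative Teichm\"uller space}, Groups Geom. Dyn.
\textbf{16} (2022), 705--723.

\bibitem{kobayashi} T. Kobayashi, \emph{Heights of simple loops and
pseudo-Anosov homeomorphisms}, Contemp. Math. \textbf{78} (1988),
327--338.

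\bibitem{long} D. Long, \emph{Bounding laminations}, Duke Math. J.
\textbf{56} (1988), 1--16.

\bibitem{lmw} A. Lubotzky, J. Maher and C. Wu, \emph{Random methods in
3-manifold theory}, Proc. Steklov Inst. Math. \textbf{292} (2016),
118--142.

\bibitem{linear} J. Maher, \emph{Linear progress in the complex of
curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2963--2991.

\bibitem{maher} J. Maher, \emph{Random Heegaard splittings}, J. Topol.
\textbf{3} (2010), 997--1025; arXiv:0809.4881.

\bibitem{ms} J. Maher and S. Schleimer, \emph{The compression body
graph has infinite diameter}, Algebr. Geom. Topol. \textbf{21} (2021),
1817--1856.

\bibitem{mt} J. Maher and G. Tiozzo, \emph{Random walks on weakly
hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018),
187--239.

\bibitem{masur} H. Masur, \emph{Measured foliations and handlebodies},
Ergodic Theory Dynam. Systems \textbf{6} (1986), 99--116.

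\bibitem{mm} H. Masur and Y. Minsky, \emph{Geometry of the complex of
curves I: hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\end{thebibliography}

\end{document}
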